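\documentclass[a4paper,11pt]{amsart}

\usepackage[top=3.3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,microtype}
\usepackage{hyperref}

\newcommand{\tc}{{\rm TC}}
\newcommand{\cd}{{\rm cd}}
\newcommand{\secat}{{\rm secat}}
\newcommand{\height}{{\rm height}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mF}{\mathbb{F}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Map}{Map}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Topological complexity and the Segal conjecture]{On the topological complexity of groups, flat manifolds and the Segal conjecture}
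\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a bounded error, the topological complexity of a family of closed flat manifolds attached to the integral representations of an arbitrary finite group. The lower bound comes from the Segal conjecture. It follows that the topological complexity of a torsion-free virtually abelian group can be almost twice the height of its canonical class. We also show that no complex oriented cohomology theory, complex cobordism included, computes the topological complexity of aspherical manifolds.
\end{abstract}

\maketitle

\section*{Introduction}

The \textit{topological complexity} $\tc(X)$ of a path-connected space $X$ is the least $k\geq 0$ for which $X\times X$ is a union of $k+1$ open sets, over each of which the end-point fibration $X^{[0,1]}\to X\times X$ has a section. Farber \cite{Farber03} defined this special case of Schwarz's sectional category \cite{Schwarz} as a measure of the discontinuity of motion planning. For an aspherical space it depends only on the fundamental group $\pi$, and is denoted $\tc(\pi)$.

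The Lusternik--Schnirelmann category of an aspherical space is the cohomological dimension of its fundamental group. This is the Eilenberg--Ganea theorem \cite{EG}, and Farber \cite{Farber06} asked for a comparable algebraic description of $\tc(\pi)$. There is a natural candidate. Let $I$ be the augmentation ideal of $\mZ[\pi]$, and let $\omega\in H^1(\pi\times\pi,I)$ be the canonical class of Costa and Farber \cite{CF}. Then
\[ \height(\omega)\leq \tc(\pi), \]
where $\height(\omega)$ is the largest $k$ with $\omega^k\neq 0$. This bound decides whether the topological complexity is maximal \cite{CF}. It underlies the computations for the Klein bottle \cite{CV} and for hyperbolic groups \cite{FM,Dr}. Farber, Grant, Lupton and Oprea \cite{FGLO} found another lower bound in Bredon cohomology (see also \cite{JK}), and B\l{}aszczyk, Carrasquel-Vera and Espinosa Baro \cite{BCE} showed that it never exceeds $\height(\omega)$.

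For the sectional category of a general subgroup inclusion, as studied in \cite{BCE}, the corresponding inequality can be strict. This follows from examples of Goodwillie and of Dranishnikov and Kuanyshov \cite{DK}; see \cite{EFMO,Ku}. To our knowledge the literature contains no such example for the diagonal subgroup, that is, for $\tc(\pi)$. Little is known even for virtually abelian groups, where the higher-dimensional Klein bottles already resist the standard estimates \cite{DS}.

This article has two aims. The first is a formula for closed flat manifolds. For every non-trivial finite group $F$ we construct a Bieberbach group $B$ mapping onto $F$ such that, for \emph{all} $F$-lattices $L$,
\[ \tc(L\rtimes B)\;=\;2\rk L-\min_{P}\rk L^P+O(1). \]
Here $P$ runs over the Sylow subgroups of $F$, and the error is bounded independently of $L$ (Theorem \ref{thm:flat}). The height of $\omega$ obeys a different estimate, and comparing the two gives closed flat $n$-manifolds with
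\[ \tc\geq(2-\varepsilon)n \qquad\text{and}\qquad \height(\omega)\leq(1+\varepsilon)n \]
for any $\varepsilon>0$ (Corollary \ref{cor:gap}). Both invariants always lie between $n$ and $2n$. So the candidate formula fails by the largest possible factor, and it does so for virtually abelian groups. The main new tool is a Kan--Thurston type theorem for flat manifolds (Theorem \ref{thm:tower}), which lets us bring the Segal conjecture to bear on torsion-free groups.

The second aim is to show that passing to a standard generalized cohomology theory does not repair the formula. Every ring spectrum $R$ has its own version $h_R(\pi)\leq\tc(\pi)$ of the height, which dominates the zero-divisor cup-length of $R$ with all twisted coefficients. We construct closed non-positively curved manifolds of arbitrarily large dimension $n$ with
\[ \tc\geq 2n-c \qquad\text{and}\qquad h_R\leq(2-\delta)n \]
for all complex oriented $R$ at once, where $c$ and $\delta>0$ are constants (Corollary \ref{cor:MU}). More generally, such manifolds exist for $R$ as soon as $R$ fails to detect the absence of fixed points for a single action of a finite $p$-group on a finite complex (Theorem \ref{thm:R}). Both results rest on Theorem \ref{thm:reduction}, which reduces the topological complexity of $L\rtimes B$ to a Borsuk--Ulam problem for a finite complex of cosets.\medskip

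\noindent\textbf{Notation.} We put $\Gamma=\pi\times\pi$ and let it act on $\pi$ by $(a,b)g=agb^{-1}$, so that $\pi\cong\Gamma/\Delta_\pi$. We write $J_k$ for the $(k+1)$-fold join of this $\Gamma$-set. An $F$-lattice is a $\mZ[F]$-module that is free of finite rank over $\mZ$, and $L^H$ is the sublattice fixed by $H$. The Sylow subgroups of $F$ are taken at the primes dividing $|F|$.

For a discrete group $G$ we use the homotopy theory of spectra with a $G$-action, in which equivalences are detected on underlying spectra. Equivalently, these are local systems of spectra on $K(G,1)$. Homotopy classes of maps are denoted $[X,Y]^G$, the sphere spectrum is $\mS$, and $\Sigma^\infty$ is omitted. Thus $[\mS,Y]^G=\pi_0(Y^{hG})$. Ring spectra need only have a unital multiplication up to homotopy, and they carry the trivial action.

\section{Topological complexity of lattice extensions}

\subsection{Euler classes and heights}

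Let $K$ be a $G$-CW complex and let $\widetilde K$ be the cofibre of $K_+\to S^0$. For a ring spectrum $R$, the \emph{Euler class}
\[ e_R(K;G)\in[\mS,R\wedge\widetilde K]^G \]
is the smash product of the unit of $R$ with $S^0\to\widetilde K$. It is natural in $G$, and it pulls back to zero on $K_+$. It vanishes if and only if the unit $\mS\to R$ lifts to $R\wedge K_+$. By an \emph{$R$-module} we mean a spectrum $X$ with $G$-action together with a unital $G$-map $\mu\colon R\wedge X\to X$.

\begin{lemma}\label{lem:euler}
Suppose that $e_R(K;G)=0$.
\begin{enumerate}
\item If there is a $G$-map $K\to K'$, or a $G$-map $K'\to K$ which is a homotopy equivalence of the underlying spaces, then $e_R(K';G)=0$. In particular, the Euler class of a complex with a fixed point vanishes.
\item If also $e_R(K';G)=0$, then $e_R(K\times K';G)=0$.
\item The pullback $[\mS,X]^G\to[K_+,X]^G$ is injective for every $R$-module $X$.
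\end{enumerate}
\end{lemma}

\begin{proof}
Let $s\colon\mS\to R\wedge K_+$ lift the unit. For (1), compose $s$ with the given map, or with its inverse in the homotopy category. For (2), smash the two lifts and multiply in $R$. For (3), a class $x$ with pullback $y$ equals $\mu\circ(1\wedge y)\circ s$.
\end{proof}

\begin{definition}
The \emph{$R$-height} $h_R(\pi)$ is the least $k$ such that $e_R(J_k;\Gamma)=0$.
\end{definition}

\begin{proposition}\label{prop:heights}
Let $\pi$ be the fundamental group of a closed aspherical smooth $n$-manifold.
\begin{enumerate}
\item $h_R(\pi)\leq h_\mS(\pi)\leq\tc(\pi)\leq\max\{h_\mS(\pi),n+1\}$.
\item $h_{H\mZ}(\pi)=\height(\omega)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite{FGLO,BCE}, we have $\tc(\pi)\leq k$ if and only if the fibration $E\Gamma\times_\Gamma J_k\to K(\Gamma,1)$ has a section. A section is a $\Gamma$-map $E\Gamma\to J_k$. It forces $e_\mS(J_k;\Gamma)=0$, and hence $e_R(J_k;\Gamma)=0$. Conversely, a fibration with $(k-1)$-connected fibre over a complex of dimension at most $2k-1$ has a section if its stable cohomotopy Euler class vanishes \cite[Corollary 3.4]{KW}. This applies when $k\geq n+1$, which proves (1).

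For (2), note that $\widetilde J_k$ is the $(k+1)$-fold smash power of $\widetilde J_0$. The reduced chain complex of $\widetilde J_0$ is $\mZ[\pi]\to\mZ$, which is equivalent to $I$ placed in degree one. Hence $e_{H\mZ}(J_0;\Gamma)$ is, up to sign, the class $\omega$ of the extension $0\to I\to\mZ[\pi]\to\mZ\to0$, and $e_{H\mZ}(J_k;\Gamma)=\pm\omega^{k+1}$.
\end{proof}

\begin{remark}\label{rem:zcl}
The space $J_k$ is covered by $k+1$ invariant open sets, each of which maps equivariantly to $\Gamma/\Delta_\pi$. So a product of $k+1$ zero-divisors pulls back to zero on $J_k$. By Lemma \ref{lem:euler}(3), such a product is zero if $k\geq h_R(\pi)$. Thus $h_R(\pi)$ bounds the zero-divisor cup-length in $R$-cohomology with arbitrary twisted coefficients. It bounds the refinements by weights for the same reason.
\end{remark}

\subsection{Coset complexes}

For the rest of this section, $N$ is a closed aspherical smooth manifold of dimension $d\geq1$, with universal cover $\widehat N$ and fundamental group $B$. We fix an epimorphism from $B$ to a finite group $F$, and an $F$-lattice $L$ of rank $\ell$. Put
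\[ \pi=L\rtimes B,\qquad V=L\otimes\mR,\qquad \lambda=\lfloor\log_2|F|\rfloor, \]
and write $g\mapsto\bar g$ for the homomorphism $\pi\to F$. The group $\pi$ acts freely on $V\times\widehat N$, and the quotient is a closed aspherical manifold of dimension $n=\ell+d$. If $N$ is flat or non-positively curved, then so is this manifold.

Two-sided translation gives an action of $F\times F$ on the poset of all cosets $fH$ of subgroups $H\leq F$. For an integer $t\geq0$, let $C_t(L)$ be the order complex of the invariant subposet
\[ \{fH \mid \rk L^H\geq t\}. \]
These finite complexes have dimension at most $\lambda$ and decrease as $t$ grows. The complex $C_0(L)$ contains the fixed vertex $F$, while $C_{\ell+1}(L)$ is empty. For $R\neq0$ we may therefore define
\[ z_R=z_R(B,L)=\max\{t \mid e_R(C_t(L);B\times B)=0\}\in\{0,\ldots,\ell\}. \]

\begin{theorem}\label{thm:reduction}
We have
\[ 2\ell-z_\mS-d\;\leq\;\tc(L\rtimes B)\;\leq\;2\ell-z_\mS+2d+\lambda. \]
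Moreover, $h_R(L\rtimes B)\leq2\ell-z_R+2d+\lambda$ for every non-zero ring spectrum $R$.
\end{theorem}

We prove the two directions in separate lemmas.

\begin{lemma}\label{lem:upper}
Let $0\leq t\leq\ell$ and $k=2\ell-t+2d+\lambda$. There are a $\Gamma$-space $Y$ and $\Gamma$-maps $C_t(L)\leftarrow Y\to J_k$, the first of which is a homotopy equivalence of the underlying spaces.
\end{lemma}

\begin{proof}
For a coset $c=fH$ put
\[ V_c=\{(x,y)\in V\oplus V\mid x=gy\text{ for all }g\in c\}=\{(fy,y)\mid y\in V^H\}. \]
This is a rational subspace of dimension $\rk L^H$. Let $Y_c=\big((V\oplus V)/V_c\big)\times\widehat N\times\widehat N$. An inclusion $c\subset c'$ gives $V_{c'}\subset V_c$, and hence a projection $Y_{c'}\to Y_c$. Let $Y$ be the homotopy colimit of this diagram over the vertices of $C_t(L)$. It is glued from pieces $Y_{c_j}\times\Delta^j$, one for each simplex $\sigma=(c_0\subset\cdots\subset c_j)$ of $C_t(L)$.

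The action of $\gamma\in\Gamma$ on $(V\times\widehat N)^2$ induces maps $Y_c\to Y_{\gamma c}$ compatible with the projections. So $\Gamma$ acts on $Y$, and $Y\to C_t(L)$ is equivariant. This map is a homotopy equivalence because each $Y_c$ is contractible.

Let $\Gamma_\sigma$ be the stabilizer of $\sigma$ and put $c=c_j$. As $B\times B$ acts freely on $\widehat N\times\widehat N$, the stabilizer in $\Gamma_\sigma$ of any point of $Y_c$ is $A_c=(L\oplus L)\cap V_c$. The group $\Gamma_\sigma/A_c$ acts freely, properly and smoothly on $Y_c$, a manifold of dimension at most $2\ell-t+2d$. Triangulating the quotients, we see that $Y$ is built by successively attaching equivariant cells $\Gamma/A_c\times D^i$ with $i\leq k$.

Choose $b\in B$ with $\bar b\in c$. For $(x,y)\in A_c$ we have $xby^{-1}=(x-\bar by)b=b$ in $\pi$. Thus $A_c$ fixes a point of $\pi$. Its fixed set in $J_k$ is a join of $k+1$ non-empty sets, and so is $(k-1)$-connected. A $\Gamma$-map $Y\to J_k$ can now be constructed cell by cell.
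\end{proof}

\begin{lemma}\label{lem:lower}
Let $t\geq1$. If $e_\mS(J_k;\Gamma)=0$ and $k+(t-1)+d<2\ell$, then $e_\mS(C_t(L);B\times B)=0$.
\end{lemma}

\begin{proof}
Write $C=C_t(L)$, $e=e_\mS(C;B\times B)$, $U=V\oplus V$ and $T=U/(L\oplus L)$. Since $\Gamma=(L\oplus L)\rtimes(B\times B)$, we have
\[ [\mS,X]^\Gamma\cong[T_+,X]^{B\times B} \]
for every spectrum $X$ with an action of $B\times B$. Let $\kappa\colon T_+\to S^U$ collapse the complement of a small invariant ball about the origin. Take $X=\widetilde C\wedge S^U$, and let $x=e\wedge\kappa$, regarded as an element of either group.

It is enough to show that $x=0$. Indeed, the tangent bundle of $T$ is equivariantly isomorphic to $T\times U$. The Pontryagin--Thom construction therefore gives a stable $(F\times F)$-map $S^U\to T_+$ whose composite with $\kappa$ has degree $\pm1$. So $x=0$ implies that $e\wedge S^U=0$, and then $e=0$ because $S^U$ is invertible.

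By Lemma \ref{lem:euler}(3), we need only show that the pullback $y\in[(J_k)_+,X]^\Gamma$ of $x$ is zero. For a simplex $\sigma$ of $J_k$ with vertices $g_0,\ldots,g_j\in\pi$, let $H_\sigma\leq F$ be generated by the elements $\bar g_0^{-1}\bar g_i$. Then $\bar g_0H_\sigma$ is the smallest coset containing all the $\bar g_i$. The simplices with $\rk L^{H_\sigma}\geq t$ form an invariant subcomplex $J'$, and $\sigma\mapsto\bar g_0H_\sigma$ defines a $\Gamma$-map from its barycentric subdivision to $C$. Since $e$ pulls back to zero on $C_+$, the class $y$ vanishes on $J'_+$. It therefore comes from $[J_k/J',X]^\Gamma$.

Let $\sigma$ be a simplex of dimension $j\leq k$ outside $J'$. Projection to the second factor identifies its stabilizer $\Gamma_\sigma$ with the centralizer in $\pi$ of the elements $g_0^{-1}g_i$. This centralizer meets $L$ in $L^{H_\sigma}$, which has rank at most $t-1$, and the quotient embeds in $B$. So $\cd\,\Gamma_\sigma\leq t-1+d$. The homotopy groups of $X$ vanish below degree $2\ell$. Hence $H^i(\Gamma_\sigma,\pi_{i+j}X)=0$ for all $i$, and
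\[ [(\Gamma/\Gamma_\sigma)_+\wedge S^j,X]^\Gamma=\pi_j(X^{h\Gamma_\sigma})=0. \]
Induction over the skeleta gives $[J_k/J',X]^\Gamma=0$, so $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Lemma \ref{lem:upper} with $t=z_R$, together with Lemma \ref{lem:euler}(1), gives the bound on $h_R$. For $R=\mS$ this bound is at least $\ell+2d\geq n+1$, so it also bounds $\tc$ by Proposition \ref{prop:heights}. For the lower bound, apply Lemma \ref{lem:lower} with $k=\tc(\pi)$ and $t=z_\mS+1$. Its conclusion is false by the definition of $z_\mS$, so $k+z_\mS+d\geq2\ell$.
\end{proof}

\subsection{The Sylow bound}

Suppose that $F$ is non-trivial, and put
\[ z(L)=\min\{\rk L^P\mid P\text{ a Sylow subgroup of }F\}. \]
The lattice $L^P$ is central in the preimage of $P$ in $\pi$. The next lemma is a transfer version of Grant's observation \cite{Grant} that a centre lowers topological complexity.

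\begin{lemma}\label{lem:sylow}
For every $B$ we have $z_\mS(B,L)\geq z(L)$.
\end{lemma}

\begin{proof}
Let $e=e_\mS(C_{z(L)}(L);B\times B)$. A Sylow subgroup $P$ is a vertex of $C_{z(L)}(L)$ fixed by $P\times P$. So $e$ restricts to zero on a subgroup of $B\times B$ of index $m=[F:P]^2$. It follows that $\tau e=0$, where $\tau\in\pi^0(N\times N)$ is the transfer of $1$ from the corresponding cover. The class $\tau-m$ vanishes at a point of the finite connected complex $N\times N$, so it is nilpotent. Hence a power of $m$ annihilates $e$. As $P$ varies, the numbers $m$ have no common prime factor. Therefore $e=0$.
\end{proof}

\section{Flat manifolds and the Segal conjecture}

This section shows that the Sylow bound is attained over a suitable flat base, although ordinary cohomology does not see it.

\begin{theorem}\label{thm:flat}
Let $F$ be a non-trivial finite group and $\lambda=\lfloor\log_2|F|\rfloor$. There is a closed flat manifold, of some dimension $d$, whose fundamental group $B$ maps onto $F$ and has the following properties for every $F$-lattice $L$ of rank $\ell$.
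\begin{enumerate}
\item $2\ell-z(L)-d\leq\tc(L\rtimes B)\leq2\ell-z(L)+2d+\lambda$.
\item If some $2$-connected $(F\times F)$-CW complex maps equivariantly to $C_t(L)$, then the canonical class of $L\rtimes B$ satisfies
\[ \height(\omega)\leq2\ell-t+2d+\lambda. \]
This applies when $t$ is the least value of $\rk L^H$ over the subgroups $H\leq F$ generated by three elements.
\end{enumerate}
\end{theorem}

The proof is given in Subsection \ref{sect:proof}. We first draw the main consequence.

\begin{corollary}\label{cor:gap}
For every $\varepsilon>0$ there are closed flat manifolds $M$ of arbitrarily large dimension $n$ with $\tc(M)\geq(2-\varepsilon)n$ and $\height(\omega)\leq(1+\varepsilon)n$.
\end{corollary}

\begin{proof}
Fix $r\geq4$ with $3/r<\varepsilon$. Let $F=\{\pm1\}^r$ act on $\mZ^r$ by sign changes, and let $L$ be the sum of $m$ copies of this lattice. Then $\ell=rm$ and $z(L)=0$.

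Regard $F$ as the vertex set of the cube $[-1,1]^r$. The vertices of a $j$-dimensional face form a coset of a subgroup $H$ with $\rk L^H=(r-j)m$. So the barycentric subdivision of the $3$-skeleton of the cube is a $2$-connected invariant subcomplex of $C_{(r-3)m}(L)$. By Theorem \ref{thm:flat}, the flat manifold with fundamental group $L\rtimes B$ has
\[ n=rm+d,\qquad \tc\geq2rm-d,\qquad \height(\omega)\leq(r+3)m+2d+r. \]
The number $d$ does not depend on $m$, so it suffices to take $m$ large.
\end{proof}

\subsection{An acyclic tower of flat manifolds}

The next result is in the spirit of Kan and Thurston \cite{KT}, but uses only virtually abelian groups. Diagonal embeddings are a familiar source of acyclic groups \cite{BDH}, and the cohomological calculation below is the one behind Steenrod's construction of the reduced powers.

\begin{theorem}\label{thm:tower}
Let $Q$ be a non-trivial finite group. There are closed connected flat manifolds $X_j$ with free isometric $Q$-actions, and $Q$-maps $X_0\to X_1\to\cdots$, whose mapping telescope $X_\infty$ is $\mF_p$-acyclic for every prime $p$ dividing $|Q|$.
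\end{theorem}

\begin{proof}
Every finite group is the holonomy group of a closed flat manifold \cite{AK}, so $Q$ acts freely and isometrically on a flat torus $X_0$.

Given such a manifold $X$ and a prime $p$, put
\[ W_p(X)=(X^p\times S^1)/(\mZ/p), \]
where the generator acts by the cyclic shift $\theta$ on $X^p$ and by rotation through $2\pi/p$ on $S^1$. This is a closed connected flat manifold. Let $Q$ act diagonally on $X^p$ and trivially on $S^1$. Then $Q\times\mZ/p$ acts freely on $X^p\times S^1$, so $Q$ acts freely on $W_p(X)$. The map
\[ \iota\colon X\to W_p(X),\qquad x\mapsto[(x,\ldots,x),1], \]
is equivariant. Write $\mathfrak m(X)$ for the ideal of positive-degree classes in $H^*(X;\mF_p)$. We claim that
\begin{equation}\label{eq:ghost}
\iota^*\mathfrak m(W_p(X))\subset\mathfrak m(X)^p.
\end{equation}

The map $\iota$ is the diagonal $\Delta\colon X\to X^p$ followed by the inclusion of the fibre of the mapping torus $W_p(X)$. A class restricted to this fibre is $\theta^*$-invariant. Choose a homogeneous basis of $H^*(X;\mF_p)$. Then $\theta^*$ permutes the product basis of $H^*(X;\mF_p)^{\otimes p}$ up to sign, and every orbit either has $p$ elements or consists of one tensor $a^{\otimes p}$. An invariant class is thus a linear combination of norms $\sum_{i=0}^{p-1}(\theta^*)^iy$ and tensors $a^{\otimes p}$. Now $\Delta^*$ sends a norm to $p\Delta^*y=0$, and it sends $a^{\otimes p}$ to $a^p$. This proves \eqref{eq:ghost}.

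Put $X_{j+1}=W_{p_j}(X_j)$, where each prime divisor of $|Q|$ occurs infinitely often among the $p_j$. If $p$ is used $s$ times between $X_i$ and $X_j$, then \eqref{eq:ghost} shows that $\mathfrak m(X_j)$ maps into the $p^s$-th power of $\mathfrak m(X_i)$. That power is zero once $p^s>\dim X_i$. So for fixed $i$ and large $j$, the map $X_i\to X_j$ is zero on reduced mod $p$ homology.
\end{proof}

\subsection{Euler classes over the tower}

Let $P$ be a finite group and $W$ a real representation of $P$. Let $\pi_0^P(S^W)$ be the genuine equivariant stable homotopy group, whose elements are represented by $P$-maps $S^{W'}\to S^{W'\oplus W}$. We use the Segal conjecture, proved by Carlsson \cite{Carlsson}, in the representation-graded form of \cite{AHJM}: \emph{the natural map
\[ \pi_0^P(S^W)\to[\mS,S^W]^P \]
is completion at the augmentation ideal $\mathfrak a$ of the Burnside ring of $P$}. Its use in Borsuk--Ulam problems for $p$-groups, which is the first step of the next proof, goes back to Bartsch \cite{Bartsch}.

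\begin{proposition}\label{prop:segal}
Let $X_j$ be as in Theorem \ref{thm:tower}, and let $P\leq Q$ be a non-trivial $p$-subgroup. Let $K$ be a finite simplicial complex on which $P$ acts simplicially without fixed points. Then $e_\mS(K;\pi_1(X_j/P))\neq0$ for all sufficiently large $j$.
\end{proposition}

\begin{proof}
Embed $K$ linearly in the permutation representation on its vertices, and let $W$ be the orthogonal complement of the fixed subspace. No point of $K$ is fixed, so projection gives a $P$-map $K\to S(W)$. By Lemma \ref{lem:euler}(1) it suffices to treat $S(W)$. Its Euler class is the inclusion $a\colon S^0\to S^W$.

Since $W^P=0$, taking the degree on $P$-fixed spheres defines a homomorphism $\varphi\colon\pi_0^P(S^W)\to\mZ$ with $\varphi(a)=1$. For a finite $P$-set $S$ we have $\varphi([S]u)=|S^P|\varphi(u)$ and $|S^P|\equiv|S|\pmod p$. So $\varphi$ is zero modulo $p$ on $\mathfrak a\,\pi_0^P(S^W)$, and it induces a homomorphism from the completion to $\mZ/p$. By the Segal conjecture, $a$ is not divisible by $p$ in $[\mS,S^W]^P$. Its image $\bar a\in[\mS,Z]^P$ is therefore non-zero, where $Z=S^W\wedge\mS/p$.

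The cofibre $\widetilde X_\infty$ has trivial reduced mod $p$ homology. Hence the bounded below spectrum $\widetilde X_\infty\wedge\mS/p$ is contractible. As $\mS/p$ is self-dual up to a shift, the function spectrum $\Map(\widetilde X_\infty,Z)$ is contractible too. Consequently
\[ [\mS,Z]^P\cong[(X_\infty)_+,Z]^P. \]
Each group $[(X_j)_+,Z]^P=[\mS,Z]^{\pi_1(X_j/P)}$ is finite, because $X_j/P$ is a finite complex and $Z$ has finite homotopy groups. The same holds for all shifts of $Z$, so the $\lim^1$ term in the Milnor sequence vanishes. Thus $[\mS,Z]^P\cong\lim_j[(X_j)_+,Z]^P$, and $\bar a$ is non-zero on $X_j$ for all large $j$. The same is then true of $a$.
\end{proof}

Euler classes in ordinary cohomology behave in the opposite way: they can be killed on a finite group.

\begin{lemma}\label{lem:kill}
For every finite group $F$ there is an epimorphism $Q\to F$ from a finite group such that $e_{H\mZ}(K;Q\times Q)=0$ for every $2$-connected $(F\times F)$-CW complex $K$.
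\end{lemma}

\begin{proof}
The fourfold join of the free orbit $F\times F$ is a free complex of dimension $3$. It maps equivariantly to $K$, so we may assume that it equals $K$. As in Proposition \ref{prop:heights}(2), its Euler class is an element $\beta\in H^4(F\times F,A)$ for a certain lattice $A$. This element is annihilated by $m=|F|^2$. So it is the Bockstein of a class $\gamma\in H^3(F\times F,A/mA)$.

Let $\Phi$ be a finitely generated free profinite group mapping onto $F$. Then $\Phi\times\Phi$ has cohomological dimension at most $2$, so $\gamma$ inflates to zero on it. Continuous cohomology is the direct limit of the cohomology of the finite quotients (for both facts see \cite[Chapter I, \S\S2--3]{Serre}). Hence $\gamma$ inflates to zero on $Q\times Q$ for some finite quotient $Q$ of $\Phi$ lying over $F$. So does $\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flat}}\label{sect:proof}

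Take $Q\to F$ as in Lemma \ref{lem:kill}, and take the tower $X_j$ for $Q$. For each prime $p$ dividing $|F|$ choose a Sylow $p$-subgroup $Q_p\leq Q$. Its image $F_p$ is a Sylow $p$-subgroup of $F$.

Let $Q_p$ act by left translation on the order complex of all cosets in $F$. This complex has only finitely many invariant subcomplexes without fixed points. Choose $j$ so large that Proposition \ref{prop:segal} applies to all of them, for all these $p$. Put $N=X_j/Q$ and $B=\pi_1(N)$, with the epimorphism $B\to Q\to F$. None of these choices involves $L$.

To prove (1), choose $p$ with $\rk L^{F_p}=z(L)$, and put $t=z(L)+1$. If $F_p$ fixed a point of $C_t(L)$, it would preserve a chain of cosets and hence fix a vertex $fH$. Then $f^{-1}F_pf\leq H$ and $\rk L^H\leq z(L)$, a contradiction. So the stable Euler class of $C_t(L)$ is non-zero on the subgroup $\pi_1(X_j/Q_p)\times1$ of $B\times B$. Together with Lemma \ref{lem:sylow}, this gives $z_\mS=z(L)$. Now apply Theorem \ref{thm:reduction}.

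Under the hypothesis of (2), Lemmas \ref{lem:kill} and \ref{lem:euler}(1) give $z_{H\mZ}\geq t$. The bound follows from Theorem \ref{thm:reduction} and Proposition \ref{prop:heights}(2). For the last assertion, take the $3$-skeleton of the simplex with vertex set $F$, and send the barycentre of each face to the smallest coset containing its vertices. This is a coset of a subgroup generated by three elements. \qed

\section{Generalized cohomology theories}

\subsection{A criterion for failure}

By the first step in the proof of Proposition \ref{prop:segal}, a finite $p$-group acting on a finite complex without fixed points has a non-zero Euler class in stable cohomotopy. We now show that any ring spectrum which computes the topological complexity of groups, even up to a bounded error, must share this property.

\begin{theorem}\label{thm:R}
Let $R$ be a non-zero ring spectrum. Suppose that $e_R(K;P_0)=0$ for some finite $p$-group $P_0$ and some finite $P_0$-CW complex $K$ without fixed points. Then there are constants $c$ and $\delta>0$, and closed non-positively curved manifolds $M$ of arbitrarily large dimension $n$, such that
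\[ \tc(M)\geq2n-c\qquad\text{and}\qquad h_R(\pi_1M)\leq(2-\delta)n. \]
Each $M$ is finitely covered by the product of a surface and a torus.
\end{theorem}

Since $R\neq0$, the complex $K$ is non-empty, and so $P_0$ is non-trivial. We first replace $K$ by a complex whose isotropy groups are small.

\begin{lemma}\label{lem:small}
Under the hypothesis of Theorem \ref{thm:R} there are a finite $p$-group $P$, an epimorphism $P\to E$ onto a non-trivial elementary abelian group, and a finite $P$-CW complex $K'$ such that:
\begin{enumerate}
\item $e_R(K';P)=0$;
\item the images in $E$ of any two isotropy groups of $K'$ generate a proper subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_0$ be generated by $s$ elements. Let $\Phi$ be the free pro-$p$ group of rank $2s-1$, and let $E=(\mZ/p)^{2s-1}$ be its Frattini quotient. Let $\psi$ run over the finitely many continuous homomorphisms $\Phi\to P_0$. Define $P$ to be the image of $\Phi$ in $E\times\prod_\psi P_0$, and put $K'=\prod_\psi\psi^*K$. Then (1) follows from Lemma \ref{lem:euler}(2).

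Suppose that a subgroup of $P$ contains $s$ elements with independent images in $E$. Their lifts to $\Phi$ are part of a basis, so some $\psi$ sends them to generators of $P_0$. The subgroup then has no fixed point in $\psi^*K$. Hence every isotropy group of $K'$ has image of rank at most $s-1$ in $E$, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:R}]
Take $P$, $E$ and $K'$ as in Lemma \ref{lem:small}. Put $r=2\dim K'+5$ and $F=E^r$. Let $L_0=\mZ[E]/\mZ[E]^E$, so that $\rk L_0^H=[E:H]-1$ for $H\leq E$. Let $L_1=L_0^r$, with $F$ acting coordinatewise. Then $L_1^H\neq0$ if and only if some coordinate projection of $H\leq F$ is a proper subgroup of $E$. Write $C=C_1(L_1)$.

Let $P$ act on $C$ by left translation through the diagonal copy of $E$ in $F$. This action has no fixed point, because a subgroup containing the diagonal maps onto every factor. By Proposition \ref{prop:segal} with $Q=P$, there is a closed flat manifold $X$ with an epimorphism $\pi_1X\to P$ such that $e_\mS(C;\pi_1X)\neq0$.

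Choose a closed hyperbolic surface $\Sigma$ with an epimorphism $\pi_1\Sigma\to F$. Put $N=\Sigma\times X$, $d=\dim N$ and $B=\pi_1\Sigma\times\pi_1X$. As $F$ is abelian, the two homomorphisms to $F$ combine to an epimorphism $B\to F$. Restricting to $\pi_1X$ in the first factor shows that
\begin{equation}\label{eq:nonzero}
e_\mS(C;B\times B)\neq0.
\end{equation}
We claim that, on the other hand,
\begin{equation}\label{eq:zero}
e_R(C;B\times B)=0.
\end{equation}

Let $B$ act on $\widehat\Sigma\times K'$ factorwise, where $\widehat\Sigma$ is the universal cover of $\Sigma$, and put $Z=(\widehat\Sigma\times K')^2$. This is a $(B\times B)$-CW complex of dimension $r-1$. Parts (1) and (2) of Lemma \ref{lem:euler} give $e_R(Z;B\times B)=0$. So it suffices to construct an equivariant map $Z\to C$.

Let $D$ be the order complex of the cosets of proper subgroups of $E$. The group $F\times F$ acts coordinatewise on the $r$-fold join $D^{*r}$. A simplex of $D^{*r}$ is an $r$-tuple of chains, not all empty. Send it to the coset $c_1\times\cdots\times c_r$, where $c_i$ is the least element of the $i$-th chain, or $E$ if that chain is empty. This assignment reverses inclusions, and it defines an equivariant map $D^{*r}\to C$.

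By Lemma \ref{lem:small}(2), each isotropy group of $Z$ acts on $F$ by translations from the diagonal copy of some proper subgroup $E'<E$. The set $D^{E'}$ contains the vertex $E'$. So the fixed set of this isotropy group in $D^{*r}$ is a join of $r$ non-empty complexes, and it is $(r-2)$-connected. Since $\dim Z=r-1$, there is an equivariant map $Z\to D^{*r}$. This proves \eqref{eq:zero}.

Finally let $L$ be the sum of $m$ copies of $L_1$, and put $\ell_1=\rk L_1$. Then $C_1(L)=C_m(L)=C$. So \eqref{eq:nonzero} gives $z_\mS=0$, and \eqref{eq:zero} gives $z_R\geq m$. By Theorem \ref{thm:reduction}, the manifold with fundamental group $L\rtimes B$ has
\[ n=m\ell_1+d,\qquad\tc\geq2m\ell_1-d,\qquad h_R\leq2m\ell_1-m+2d+\lambda. \]
Here $\ell_1$, $d$ and $\lambda$ do not depend on $m$. We may take $c=3d$, any positive $\delta<1/\ell_1$, and $m$ large. The cover corresponding to the kernels of $\pi_1\Sigma\to F$ and $\pi_1X\to F$ is the product of a surface and a flat manifold, which gives the last assertion.
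\end{proof}

\subsection{Complex oriented theories}

\begin{corollary}\label{cor:MU}
There are constants $c$ and $\delta>0$, and closed non-positively curved manifolds $M$ of arbitrarily large dimension $n$, such that $\tc(M)\geq2n-c$ and $h_R(\pi_1M)\leq(2-\delta)n$ for every complex oriented commutative ring spectrum $R$.
\end{corollary}

\begin{proof}
A complex orientation gives a unital map $MU\to R$, so $h_R\leq h_{MU}$. It remains to check the hypothesis of Theorem \ref{thm:R} for $MU$.

Let $P_0$ be the quaternion group of order $8$, and let $K=\mathbb{CP}^1$ be the projective space of its irreducible representation of dimension two. There are no fixed points. Put $X=MU\wedge\widetilde K$. Multiplication by $1$ and by the first Chern class of the tautological line bundle defines a $P_0$-map
\[ X\vee\Sigma^{-2}X\to\Map(K_+,X). \]
It is an equivalence by the projective bundle theorem. Hence the pullback $[\mS,X]^{P_0}\to[K_+,X]^{P_0}$ is injective. The Euler class lies in its kernel, so $e_{MU}(K;P_0)=0$.
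\end{proof}

\begin{remark}
The hypothesis of Theorem \ref{thm:R} holds whenever the $R$-Euler class of the reduced regular representation of some $p$-group is nilpotent: take for $K$ the unit sphere in a large multiple of that representation. By the work of Mathew, Naumann and Noel \cite{MNN}, this also covers $ko$ and $tmf$.
\end{remark}

\section{Final remarks on $\tc(\pi)$}

The ratio in Corollary \ref{cor:gap} is optimal. For a closed aspherical $n$-manifold we have $\tc\leq2n$. Also $\height(\omega)\geq n$, because $\omega$ restricts on $\pi\times1$ to the Berstein class, whose height is $\cd\,\pi$ \cite{DR}. By Remark \ref{rem:zcl} and \cite{BCE}, the same gap separates $\tc$ from the zero-divisor cup-length with local coefficients and from the Bredon lower bound of \cite{FGLO}.

\begin{example}
(1) The choice of $B$ in Theorem \ref{thm:flat} matters. Take $F$ and $L$ as in the proof of Corollary \ref{cor:gap}, but let $N$ be a surface. The free $4$-dimensional complex $\widehat N\times\widehat N$ maps equivariantly to the $4$-skeleton of the cube. So $z_\mS\geq(r-4)m$ and $\tc\leq(r+4)m+r+4$. Over the base of Theorem \ref{thm:flat}, the same lattice gives $\tc\geq2rm-d$.

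(2) The tower also applies to the sectional category of subgroups of finite index. Take $F=\mZ/2$, $Q$ as in Lemma \ref{lem:kill} and $B_j=\pi_1(X_j/Q)$, and let $H_j$ be the kernel of $B_j\to F$. Lemma \ref{lem:kill}, applied to $S^3=F^{*4}$, shows that the fourth power of the Berstein class of $B_j$ relative to $H_j$ is zero for every $j$. Proposition \ref{prop:segal}, applied to the antipodal spheres, shows that $\secat(H_j\hookrightarrow B_j)$ tends to infinity. This is a torsion-free counterpart of a phenomenon familiar from Stolz's work on $\mZ/4$ \cite{Stolz}.
\end{example}

Several questions remain open. Our formula has an additive error, and it covers split extensions over a particular base rather than all flat manifolds. The proof of Proposition \ref{prop:segal} gives no bound on $j$, so we do not know the least dimension of a flat manifold with $\height(\omega)<\tc$. Finally, the proof of Theorem \ref{thm:R} uses a surface in order to keep $\dim Z$ independent of $F$. We do not know whether complex cobordism computes the topological complexity of flat manifolds.

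\end{document}
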